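\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conjecture}[equation]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\mult}{\operatorname{mult}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\orb}{\mathrm{orb}}

\title{Sasaki-Einstein $5$-manifolds from a weighted blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jeong, Kim, Park and Won that
$2(S^2\times S^3)\# nM_2$ carries a Sasaki-Einstein metric for every $n\geq 1$.
Here $M_2$ is the simply connected spin $5$-manifold with second homology group
$(\mathbb{Z}/2\mathbb{Z})^2$. The proof uses one weighted blow-up of a Hirzebruch
surface and no K-stability. The method also applies to
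$k(S^2\times S^3)\# nM_2$ for all $1\leq k\leq 8$.
\end{abstract}

\maketitle

\section{Introduction}

A Riemannian manifold $(M,g)$ is Sasaki-Einstein if its cone
$(M\times\mathbb{R}^+,\,r^2g+dr^2)$ is K\"ahler and Ricci-flat. Many examples in
dimension five come from algebraic surfaces, through a construction of Kobayashi
that Boyer, Galicki and Koll\'ar extended to orbifolds. We write a compact complex
orbifold as a pair $(S,\Delta)$, where $\Delta=\sum\left(1-\frac{1}{m_i}\right)D_i$
records the branch divisors $D_i$ and their multiplicities $m_i$. The orbifold is
Fano if $-(K_S+\Delta)$ is ample.

\begin{theorem}[{\cite{Kob63}, \cite[Theorem~2.1]{BG00}, \cite{Ko05}}]\label{theorem:lift}
Let $(S,\Delta)$ be a Fano orbifold with an orbifold K\"ahler-Einstein metric.
Let $L\to(S,\Delta)$ be a Seifert circle bundle whose Chern class is a positive
multiple of $-(K_S+\Delta)$. If $L$ is smooth, then it carries a Sasaki-Einstein metric.
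\end{theorem}

Smale proved that a closed simply connected spin $5$-manifold is determined up to
diffeomorphism by its second integral homology group (\cite{Sm62}). The one with
group $\mathbb{Z}^k\oplus(\mathbb{Z}/2\mathbb{Z})^{2n}$ is the connected sum
$kM_\infty\#nM_2$, where $M_\infty=S^2\times S^3$. These manifolds stand out in the
classification problem: by \cite{Ko05}, the groups $(\mathbb{Z}/2\mathbb{Z})^{2n}$
are the only possible torsion groups of simply connected Sasaki-Einstein
$5$-manifolds that need more than eight generators. The following conjecture is
recalled in \cite[\S1]{JKPW}.

\begin{conjecture}\label{conjecture}
The manifold $kM_\infty\#nM_2$ is Sasaki-Einstein whenever $0\leq k\leq 8$ and $n\geq 2$.
\end{conjecture}

Koll\'ar settled the case $k=1$ (\cite{Ko05}), and Park and Won the case $k=0$
(\cite{PW21}). Boyer and Nakamaye treated several small values of $(k,n)$
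(\cite{BN10}). The case $k=2$ is due to Jeong, Kim, Park and Won, and the purpose of
this article is to give a simpler proof of their result.

\begin{maintheorem*}[\cite{JKPW}]
There is a Sasaki-Einstein metric on $2M_\infty\#nM_2$ for each $n\geq 1$.
\end{maintheorem*}

The proof in \cite{JKPW} works with a hypersurface in $\mathbb{P}(2,4,4n,4n+1)$. Its
$\delta$-invariant is estimated point by point, by means of Zariski decompositions
and the Abban-Zhuang method. The metric then comes from the Yau-Tian-Donaldson
theorem for log Fano pairs, and the case $n=1$ is taken from \cite{BN10}.

We replace that hypersurface by an orbifold to which the older criterion of Nadel and
Demailly-Koll\'ar applies directly, for all $n\geq 1$ at once. On the Hirzebruch surface
$\mathbb{F}_n$ we take a curve of genus $n$ and two fibers as branch curves, of
multiplicities $2$, $3$, $5$, and we give the negative section a large multiplicity $N$.
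Anticanonical divisors are then so small that three intersection numbers control
their singularities. One weighted blow-up raises the second Betti number to the
required value. Its discrepancy is only $\frac{1}{2N}$, so the orbifold stays Fano, and
it needs no new estimate of singularities.

The approach owes much to Koll\'ar. He produced the torsion
$(\mathbb{Z}/2\mathbb{Z})^{2n}$ from hyperelliptic branch curves on ruled surfaces
in \cite{Ko05}. The device of checking log canonicity after pushing a numerically
trivial pair down to a simpler surface is also his
(\cite[Lemma~77 of the arXiv version]{Ko05}). In \cite{Ko07} he kept a blown-up
surface Fano by placing the centers on a branch curve of large multiplicity. What we
add is the choice of the orbifold and of the weighted blow-up.

The proof of the Main Theorem ends in Section~\ref{section:proof}. In the last
section we change only the blow-up and obtain the following statement. Together
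with \cite{PW21}, it proves Conjecture~\ref{conjecture}.

\begin{theorem}\label{theorem:k}
There is a Sasaki-Einstein metric on $kM_\infty\#nM_2$ for all $1\leq k\leq 8$ and $n\geq 1$.
\end{theorem}

\section{K\"ahler-Einstein metrics and Seifert bundles}

Let $(S,\Delta)$ be a two-dimensional Fano orbifold, with
$\Delta=\sum\left(1-\frac{1}{m_i}\right)D_i$. We use two general results about it.

\begin{theorem}[{\cite{Na90}, \cite[\S6]{DK01}; see also \cite{BGK05}}]\label{theorem:DK}
Suppose that there is a number $c>\frac{2}{3}$ such that $(S,\Delta+cD)$ is Kawamata log
terminal for every effective $\mathbb{Q}$-divisor $D\equiv-(K_S+\Delta)$. Then
$(S,\Delta)$ has an orbifold K\"ahler-Einstein metric.
\end{theorem}

\begin{theorem}[{\cite[Theorem~5.7]{Ko05}}]\label{theorem:homology}
If $L\to(S,\Delta)$ is a Seifert circle bundle with $L$ smooth and simply connected, then
\begin{equation}\label{equation:H2}
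\mathrm{H}_2(L,\mathbb{Z})\cong\mathbb{Z}^{b_2(S)-1}\oplus
\bigoplus_i(\mathbb{Z}/m_i\mathbb{Z})^{2g(D_i)}.
\end{equation}
\end{theorem}

Near a point $p$, the orbifold is the quotient of a ball $V\subset\mathbb{C}^2$ by a
finite group $G_p\subset\mathrm{GL}_2(\mathbb{C})$, called the local group. The group
$\pi_1^{\orb}(S,\Delta)$ is the fundamental group of
$S\setminus(\mathrm{Sing}\,S\cup\mathrm{Supp}\,\Delta)$ modulo the $m_i$-th powers of the
meridians of the curves $D_i$. The next lemma is a standard consequence of the
theorems above.

\begin{lemma}\label{lemma:criterion}
Suppose that $(S,\Delta)$ has an orbifold K\"ahler-Einstein metric, that the
determinant is injective on every local group, and that $\pi_1^{\orb}(S,\Delta)=1$.
Then the closed simply connected spin $5$-manifold with second homology group
\eqref{equation:H2} carries a Sasaki-Einstein metric.
\end{lemma}

\begin{proof}
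Let $L_0$ be the unit circle bundle of the orbifold anticanonical bundle. Locally it is
$(V\times S^1)/G_p$, where $G_p$ acts on $S^1$ through the determinant. This action is
free, so $L_0$ is smooth, and it is Sasaki-Einstein by Theorem~\ref{theorem:lift}. Its
tangent bundle is the sum of a trivial line bundle and the pull-back of the orbifold
tangent bundle. The latter has trivial determinant on $L_0$, so $L_0$ is spin.

The group $\pi_1(L_0)$ is finite by Myers' theorem. It is generated by a general fiber,
because the sequence $\pi_1(S^1)\to\pi_1(L_0)\to\pi_1^{\orb}(S,\Delta)$ is exact. Hence the
deck group of the universal cover $L\to L_0$ lies in the lifted circle action, and $L$ is
again a Seifert bundle over $(S,\Delta)$. It is spin and Sasaki-Einstein, and
Theorem~\ref{theorem:homology} gives its homology.
\end{proof}

\section{Tools for log canonicity}

We need only the two most basic tests on a smooth surface.

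\begin{lemma}[{\cite[Theorems~4.5 and~5.50]{KM98}}]\label{lemma:tools}
Let $\Omega$ be an effective $\mathbb{Q}$-divisor on a smooth surface $T$, and let $p\in T$.
\begin{enumerate}
\item If $\mult_p\Omega\leq 1$, then $(T,\Omega)$ is log canonical at $p$.
\item Let $C\not\subset\mathrm{Supp}\,\Omega$ be a smooth irreducible curve through $p$. If
$(C\cdot\Omega)_p<1$, then $(T,C+\Omega)$ is log canonical at $p$.
\end{enumerate}
\end{lemma}

Discrepancies are affine functions of the boundary. Thus a convex combination of two
log canonical boundaries is log canonical. It is Kawamata log terminal if one of the
two is and has positive weight.

\section{Sasaki-Einstein $5$-manifolds $2M_\infty\#nM_2$}\label{section:construction}

Fix $n\geq 1$ and an integer $N>30n+15$ prime to $30$, for instance $N=30n+17$.
Let $T=\mathbb{F}_n$, let $\sigma$ be the section with $\sigma^2=-n$, and let $f$ be the
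class of a fiber. We identify $T\setminus\sigma$ with
$\mathbb{P}(1,1,n)\setminus\{[0:0:1]\}$, with coordinates $x,y,z$, so that the ruling is
given by $[x:y]$. Let $B_2,B_3,B_5$ be the closures in $T$ of the curves
\[
B_2:\ yz^2=x^{2n+1}+y^{2n+1},\qquad B_3:\ x=0,\qquad B_5:\ x=y.
\]
In the chart $y=1$, the curve $B_2$ is $z^2=x^{2n+1}+1$. In the coordinates $s=y/x$ and
$v=x^n/z$, where $\sigma=\{v=0\}$, it is $s=v^2(1+s^{2n+1})$. Hence $B_2$ is a smooth
curve of genus $n$ with $B_2\cdot f=2$ and $B_2\cdot\sigma=1$, so that
$B_2\equiv2\sigma+(2n+1)f$. The divisor $\sigma+B_2+B_3+B_5$ has simple normal
crossings. Put
\[
B=\frac{1}{2}B_2+\frac{2}{3}B_3+\frac{4}{5}B_5,\qquad
\Delta_T=\left(1-\frac{1}{N}\right)\sigma+B.
\]
Since $-K_T\equiv2\sigma+(n+2)f$, we have
\begin{equation}\label{equation:T}
-(K_T+\Delta_T)\equiv\frac{1}{N}\sigma+\frac{1}{30}f.
\end{equation}

At the point $B_2\cap\sigma$, choose local coordinates $u,v$ with $B_2=\{u=0\}$ and
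$\sigma=\{v=0\}$. Let $\pi\colon S\to T$ be the weighted blow-up of this point with
\[
\mathrm{wt}(u)=1,\qquad \mathrm{wt}(v)=q:=\frac{N+1}{2}.
\]
Let $E$ be the exceptional curve and $\Delta$ the proper transform of $\Delta_T$. Other
proper transforms are marked with a tilde.

\begin{lemma}\label{lemma:local}
The pair $(S,\Delta)$ is an orbifold, and the determinant is injective on each of its
local groups.
\end{lemma}

\begin{proof}
Away from the point $E\cap\widetilde{B}_2$, the surface $S$ is smooth and $\Delta$ has
simple normal crossings. The multiplicities $2,3,5,N$ are pairwise coprime, so the local
groups there are $\{\diag(\alpha,\beta):\alpha^a=\beta^b=1\}$ with $\gcd(a,b)=1$. The
determinant is injective on such a group.

At $E\cap\widetilde{B}_2$, the blow-up is given by $u=u_1v_1$, $v=v_1^q$. The surface is the
quotient of type $\frac{1}{q}(1,-1)$ of the $(u_1,v_1)$-plane, and
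$\widetilde{B}_2=\{u_1=0\}$. Setting $u_1=w^2$ gives an orbifold chart with coordinates
$(w,v_1)$ and group $\{\diag(\zeta,\zeta^{-2}):\zeta^{2q}=1\}$. Here the determinant is
$\zeta^{-1}$.
\end{proof}

\begin{lemma}\label{lemma:ample}
The divisor $H=-(K_S+\Delta)$ is ample.
\end{lemma}

\begin{proof}
We have $K_S=\pi^*K_T+qE$, $\pi^*B_2=\widetilde{B}_2+E$ and
$\pi^*\sigma=\widetilde{\sigma}+qE$. Since $\frac{q}{N}-\frac{1}{2}=\frac{1}{2N}$, it follows
from \eqref{equation:T} that
\[
H=-\pi^*(K_T+\Delta_T)-\frac{1}{2N}E\equiv
\frac{1}{N}\widetilde{\sigma}+\frac{1}{2}E+\frac{1}{30}\pi^*f.
\]
As $E^2=-\frac{1}{q}$ and $\widetilde{\sigma}\cdot E=1$, the first expression gives
\[
H\cdot E=\frac{1}{2Nq}>0,\qquad
H\cdot\widetilde{\sigma}=\frac{1}{30}-\frac{2n+1}{2N}>0.
\]
Any other irreducible curve either has positive degree on $\pi^*f$, or maps onto a fiber
and then meets $\widetilde{\sigma}\cup E$. By the second expression, $H$ is positive on
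it. That expression is effective, so also $H^2>0$, and the Nakai-Moishezon criterion
applies.
\end{proof}

\begin{lemma}\label{lemma:pi1}
The group $\pi_1^{\orb}(S,\Delta)$ is trivial.
\end{lemma}

\begin{proof}
The set $U=T\setminus\mathrm{Supp}\,\Delta_T$ is also a Zariski open subset of $S$, so
$\pi_1(U)$ surjects onto $\pi_1^{\orb}(S,\Delta)$. Since $T$ is simply connected,
$\pi_1(U)$ is normally generated by meridians $\gamma_\sigma,\gamma_2,\gamma_3,\gamma_5$ of
the four curves, chosen in any way. We show that they vanish in
$\pi_1^{\orb}(S,\Delta)$, where $\gamma_m^m=1$ for $m=2,3,5$. We use two rational curves,
each of which meets $U$ in a sphere with two punctures.

The fiber $x=-y$ meets $\sigma$ transversally at one puncture and is simply tangent to
$B_2$ at the other. Thus $\gamma_\sigma\gamma_2^2=1$ for suitable meridians, and
$\gamma_\sigma=1$.

The section $z=y^n$ meets $B_5$ transversally at the puncture $[1:1:1]$. The other
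puncture is $[0:1:1]\in B_2\cap B_3$, where it meets $B_2$ with multiplicity $2n+1$ and
$B_3$ transversally. Thus $\gamma_2^{2n+1}\gamma_3\gamma_5=1$ for suitable meridians, where
$\gamma_2$ and $\gamma_3$ are taken at this normal crossing and therefore commute. The
order of $\gamma_2\gamma_3=\gamma_5^{-1}$ divides both $6$ and $5$, so
$\gamma_2\gamma_3=\gamma_5=1$. Finally $\gamma_2=(\gamma_2\gamma_3)^3=1$, and $\gamma_3=1$.
\end{proof}

We have $b_2(S)=3$. The branch curve $\widetilde{B}_2$ has genus $n$ and multiplicity $2$,
and the other branch curves are rational. So the group \eqref{equation:H2} is
$\mathbb{Z}^2\oplus(\mathbb{Z}/2\mathbb{Z})^{2n}$, and the manifold in
Lemma~\ref{lemma:criterion} is $2M_\infty\#nM_2$. The Main Theorem is thereby reduced to
the next statement.

\begin{theorem}\label{theorem:KE}
The Fano orbifold $(S,\Delta)$ has an orbifold K\"ahler-Einstein metric.
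\end{theorem}

\section{Proof of Theorem~\ref{theorem:KE}}\label{section:proof}

The only estimate takes place on the smooth surface $T$.

\begin{lemma}\label{lemma:lc}
The pair $(T,\Delta_T+D)$ is log canonical for every effective $\mathbb{Q}$-divisor
$D\equiv\frac{1}{N}\sigma+\frac{1}{30}f$.
\end{lemma}

\begin{proof}
Let $p$ be a point of $\sigma$. Write $D=a\sigma+\Omega$, where
$\sigma\not\subset\mathrm{Supp}\,\Omega$. Then
\[
a\leq D\cdot f=\frac{1}{N},\qquad
\Omega\cdot\sigma=\frac{1}{30}-n\left(\frac{1}{N}-a\right)\leq\frac{1}{30}.
\]
Hence $\Delta_T+D\leq\sigma+B+\Omega$. The curves $B_2,B_3,B_5$ cross $\sigma$
transversally at distinct points, so
$\left(\sigma\cdot(B+\Omega)\right)_p\leq\frac{4}{5}+\frac{1}{30}<1$. By
Lemma~\ref{lemma:tools}(2), the pair is log canonical at $p$.

Now let $p\notin\sigma$. Infinitely many sections $z=g(x,y)$, with $g$ a form of
degree $n$, pass through $p$. Choose one of them, $C$, that is not a component of $D$. It
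is disjoint from $\sigma$, so
\[
\mult_pD\leq D\cdot C=\frac{1}{30}.
\]
By Lemma~\ref{lemma:tools}(1), the pair $(T,5D)$ is log canonical at $p$. So is
$\left(T,\frac{5}{4}B\right)$, whose boundary has simple normal crossings and coefficients
at most $1$. Near $p$, the divisor $\Delta_T+D$ is the convex combination
$\frac{4}{5}\left(\frac{5}{4}B\right)+\frac{1}{5}(5D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:KE}]
Let $D\equiv-(K_S+\Delta)$ be an effective $\mathbb{Q}$-divisor on $S$. Then
$\pi_*D\equiv-(K_T+\Delta_T)$, and
\[
K_S+\Delta+D=\pi^*\left(K_T+\Delta_T+\pi_*D\right),
\]
because the difference of the two sides is $\pi$-exceptional and numerically trivial. By
\eqref{equation:T} and Lemma~\ref{lemma:lc}, the pair $(S,\Delta+D)$ is therefore log
canonical. The orbifold $(S,\Delta)$ is Kawamata log terminal, hence so is
$\left(S,\Delta+\frac{3}{4}D\right)$. Theorem~\ref{theorem:DK} now gives the metric.
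\end{proof}

This completes the proof of the Main Theorem.

\section{Sasaki-Einstein $5$-manifolds $kM_\infty\#nM_2$}

The proofs of Lemma~\ref{lemma:pi1} and Theorem~\ref{theorem:KE} do not depend on the
particular blow-up. They apply to any birational morphism $\pi\colon S\to T$ that is an
isomorphism over $T\setminus\sigma$, provided that $(S,\Delta)$ is a Fano orbifold for
the proper transform $\Delta$ of $\Delta_T$. To prove Theorem~\ref{theorem:k}, it is thus
enough to find such a morphism with $b_2(S)=k+1$ for which Lemmas~\ref{lemma:local}
and~\ref{lemma:ample} still hold.

\begin{proof}[Proof of Theorem~\ref{theorem:k}]
The binary expansion of $k-1$ gives a subset $I\subset\{2,3,5\}$ with
$\sum_{m\in I}(m-1)=k-1$. Let $N$ be sufficiently large and prime to $30$. For each
$m\in I$ we insert a chain of $m-1$ curves over the point $B_m\cap\sigma$. We omit the
index $m$ from the notation for this chain.

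Put $q_0=N$ and $q_m=0$. For $0<j<m$, choose an integer $q_j$ prime to $j$ with
\[
0\leq q_j-\left(1-\frac{j}{m}\right)N-mj(m-j)<m.
\]
The second difference of $mj(m-j)$ is $-2m$, so $c_j:=2q_j-q_{j-1}-q_{j+1}$ is positive.
Put $\nu_j=(j,q_j)$ and $d_j=\det(\nu_j,\nu_{j-1})$. Then $d_1=N$ and
$d_{j+1}-d_j=jc_j$, so all $d_j$ are positive. Hence $\nu_0,\dots,\nu_m$ subdivide the
first quadrant in this order. In local coordinates with $B_m=\{u=0\}$ and
$\sigma=\{v=0\}$, this subdivision defines a toric blow-up. It extracts rational curves
$E_1,\dots,E_{m-1}$, where $E_j$ has weights $\nu_j$. Doing this for all $m\in I$ gives
$\pi\colon S\to T$ with $b_2(S)=k+1$.

The vectors $\nu_0=N(0,1)$ and $\nu_m=m(1,0)$ carry the multiplicities of $\sigma$ and
$B_m$, and the other $\nu_j$ are primitive. So $(S,\Delta)$ is an orbifold, and its local
group at the point given by the cone $\langle\nu_{j-1},\nu_j\rangle$ is
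\[
\left\{\diag\left(e^{2\pi ia},e^{2\pi ib}\right):
a\nu_{j-1}+b\nu_j\in\mathbb{Z}^2\right\}.
\]
For such an element, $(a+b)(j-1)+b$ is an integer. If the determinant is $1$, then $a+b$
is an integer, and hence so are $b$ and $a$. The remaining local groups are those of a
normal crossing divisor with coprime multiplicities. This proves
Lemma~\ref{lemma:local} for $S$.

The discrepancy of $E_j$ with respect to $(T,\Delta_T)$ is
$\epsilon_j=\frac{j}{m}+\frac{q_j}{N}-1$, and $N\epsilon_j$ is bounded independently of
$N$. Summing over all the chains, we obtain for $H=-(K_S+\Delta)$
\[
H=-\pi^*(K_T+\Delta_T)-\sum\epsilon_jE_j\equiv
\frac{1}{N}\widetilde{\sigma}+\sum\left(1-\frac{j}{m}\right)E_j+\frac{1}{30}\pi^*f.
\]
Toric intersection theory gives
\[
H\cdot E_j=\frac{c_j}{d_jd_{j+1}}>0,\qquad
H\cdot\widetilde{\sigma}=\frac{1}{30}-\frac{n}{N}-\sum_{m\in I}\epsilon_1,
\]
and the second number is positive for large $N$. As in Lemma~\ref{lemma:ample}, it
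follows that $H$ is ample. Lemma~\ref{lemma:criterion} now applies, and the group
\eqref{equation:H2} is $\mathbb{Z}^k\oplus(\mathbb{Z}/2\mathbb{Z})^{2n}$.
\end{proof}

\end{document}
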